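\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}
\title[Fourth-Order Dispersive Flow]{Low regularity and global existence for a fourth-order dispersive flow into K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider a fourth-order dispersive flow of curves from the real line into a compact K\"ahler manifold, which contains models of vortex filaments and of spin chains. We prove that the initial value problem is well-posed in every Sobolev space of order at least $3/2$, with Lipschitz dependence on the data, on a time interval determined by the Dirichlet energy alone. If the one term that changes this energy is absent, the solutions are global for every target. Below the order $3/2$, solutions still exist for all data of finite energy, but uniform continuity of the flow fails in general. The proofs use a parallel frame and interaction Morawetz estimates.
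\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $(N,J,g)$ is a compact K\"ahler manifold of complex dimension $n$, and $a\ne0$, $b$, $c$ are real constants. We are concerned with motions $u(t,x)\in N$ of an infinite curve governed by
\begin{align}
&u_t=aJ\nabla_x^3u_x+\{1+bg(u_x,u_x)\}J\nabla_xu_x+cg(\nabla_xu_x,u_x)Ju_x,\label{pde}\\
&u(0,x)=u_0(x),\qquad x\in\R.\label{data}
\end{align}
Here $\nabla_x$ is the covariant derivative along $u$. Without the terms containing $a,b,c$, this is the Schr\"odinger map equation, whose solutions on the line are global for every compact K\"ahler target \cite{CSU,RRS}.

When $N=\mathbb{S}^2$ and $3a+c=2b$, the equation \eqref{pde} models a Heisenberg spin chain in the continuum limit \cite{PDL} and the tangent vector of a vortex filament \cite{FM}. This model is completely integrable if moreover $c=0$.

For general targets the basic result is due to Chihara and Onodera. In the notation fixed below it reads as follows.

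\begin{theoremA}[\cite{CO}]
Let $k\geqslant6$ be an integer and $u_0\in H^{k+1}(\R;N)$. Then \eqref{pde}--\eqref{data} has a unique solution in $C([-T,T];H^{k+1}(\R;N))$, where $T>0$ depends only on $\|u_{0x}\|_{H^4}$.
\end{theoremA}

To our knowledge, later work on such flows has remained at high regularity and short times. For a variant of \eqref{pde} on locally Hermitian symmetric spaces, Onodera obtained closed curve flows for $k\geqslant4$ and their uniqueness for $k\geqslant5$ (\cite{O1,O2}). In \cite{O3} he reduced that variant on the line to a nonlocal system, and left conditions for global existence to future work. He solved such systems locally in Sobolev spaces of high order in \cite{O4}. More is known about the scalar equation with constant coefficients to which the Hasimoto transform reduces the model on $\mathbb{S}^2$. After work of Segata \cite{Se} and of Huo and Jia \cite{HJ}, Chen, Lu and Wang \cite{CLW} proved that it is locally well-posed in $H^s$ for $s\geqslant1/2$, and globally so in the integrable case. Its flow can fail to be uniformly continuous when $s<1/2$ (\cite{MS}).

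Our purpose is to reach this threshold for the map itself and for every target, and to control the lifespan by the energy without using integrability.

We fix an isometric embedding $N\subset\R^d$. For $s\geqslant0$ let $H^{s+1}(\R;N)$ be the set of continuous maps $u:\R\to N$ with $u_x\in H^s(\R;\R^d)$. For integer $s$ this is the class used in \cite{CO}. We measure distances by $\|u-\tilde u\|_{H^{s+1}(\R;\R^d)}\in[0,\infty]$. Data and solutions are called \emph{smooth} if they belong to these classes for all $s$. Smooth data are dense, as one sees by mollifying and projecting to $N$. In $\R^d$ the right side of \eqref{pde} is a sum of terms $\p_x^j\{\phi(u)M\}$, where $j\leqslant2$, $\phi$ is smooth, and $M$ is a monomial of type $u_x^l$ ($l\leqslant4$), $u_x^lu_{xx}$ ($l\leqslant2$) or $u_{xx}^2$. A \emph{solution} is a continuous map with $u_x\in L^\infty_tL^2_x$ and $u_{xx}\in L^2_{\rm loc}$ which satisfies \eqref{data}, and satisfies \eqref{pde} in the sense of distributions.

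We can now state our results.

\begin{theorem}\label{main}
There is $\delta_0>0$, depending only on $(N,J,g)$, $a$, $b$ and $c$, with the following property. Let $s\geqslant1/2$, $u_0\in H^{s+1}(\R;N)$ and
\begin{equation}\label{life}
T=\delta_0\bigl(1+\|u_{0x}\|_{L^2}\bigr)^{-8}.
\end{equation}
\begin{enumerate}
\item[(i)] The problem \eqref{pde}--\eqref{data} has a solution $u\in C([-T,T];H^{s+1}(\R;N))$, which is smooth if $u_0$ is.
\item[(ii)] If $\|u_{0x}\|_{H^s},\|\tilde u_{0x}\|_{H^s}\leqslant M$, then these solutions satisfy
$$\|u(t)-\tilde u(t)\|_{H^{s+1}}\leqslant C(s,M)\|u_0-\tilde u_0\|_{H^{s+1}}$$
on their common interval.
\item[(iii)] $u$ is the only solution which is a limit of smooth solutions in this space. If $s\geqslant2$, it is the only solution in this space.
\item[(iv)] If $c=0$, then $\|u_x(t)\|_{L^2}$ is constant, and {\rm(i)--(iii)} hold for every $T>0$, with $C$ depending also on $T$.
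\end{enumerate}
\end{theorem}

\begin{theorem}\label{below}
Let $0\leqslant s<1/2$.
\begin{enumerate}
\item[(i)] For every $u_0\in H^{s+1}(\R;N)$ there is a solution with $u_x\in L^\infty(-T,T;H^s)$, where $T$ is given by \eqref{life}. If $c=0$, there is a solution for all time.
\item[(ii)] Let $N=\mathbb{S}^2$, $b=3a/2$, $c=0$ and $t\ne0$. On the smooth data in any $H^{s+1}$-ball about a constant map, $u_0\mapsto u(t)$ is not uniformly continuous in $H^{s+1}$.
\end{enumerate}
\end{theorem}

Thus the range of $s$ in Theorem~\ref{main} cannot be enlarged. The exponent in \eqref{life} is the one given by scaling, and it shows that a solution which breaks down at time $T^*$ has $\|u_x(t)\|_{L^2}\gtrsim(T^*-t)^{-1/8}$ as $t\uparrow T^*$. We do not know whether breakdown occurs when $c\ne0$. We also leave open uniqueness for $s<1/2$, and unconditional uniqueness for $1/2\leqslant s<2$.

We use Theorem~A only to provide smooth solutions. We express $u_x$ in a parallel frame, as in \cite{CSU,RRS,O3}, and treat the resulting system for short times in Bourgain spaces. The energy lies half a derivative below the reach of that method. To close the gap we adapt the combination of density-flux identities, frequency envelopes and interaction Morawetz estimates developed by Ifrim and Tataru \cite{IT1,IT4} for scalar cubic equations; see also \cite{PV}. Our system has nonlocal terms, and its coefficients depend on the solution and are only bounded with derivative in $L^2$. The K\"ahler symmetries make the resonant part of its energy flux vanish to second order. This leaves a logarithmic loss, which does not shorten the lifespan.

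Section~\ref{linear} contains the linear estimates and explains the role of the interaction functionals. Section~\ref{frames} derives the system. Sections~\ref{short} and~\ref{energy} give the estimates at the levels $H^{3/2}$ and $H^1$ respectively. In Section~\ref{proofs} we construct the solutions and prove uniqueness, and in Section~\ref{sharp} we prove Theorem~\ref{below}(ii).

\section{An Auxiliary Linear Problem}\label{linear}
Set $D=-i\p_x$, $\Omega(\xi)=\xi^4-\kappa\xi^2$ and $\cL=\p_t-i\Omega(D)$, where $|\kappa|\leqslant1$. All constants are uniform in $\kappa$. The letters $\la,\mu,\Lambda$ denote dyadic numbers $\geqslant1$, and $P_\la$ is the Littlewood--Paley projection to $\mathcal A_\la=\{\la/2\leqslant|\xi|\leqslant2\la\}$, with $\mathcal A_1=[-2,2]$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. We work on $I=[0,T]$ with $T\leqslant1$, and write $\|\cdot\|_p$ for the norm of $L^p(I\times\R)$. We put $v^y(t,x)=v(t,x+y)$, and $\langle X,Y\rangle=\operatorname{Re}(X\cdot\bar Y)$ for $X,Y\in\C^n$.

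An \emph{average} is an integral with respect to a complex measure of bounded total mass. A multilinear Fourier multiplier whose symbol is the Fourier transform of such a measure is an average of products of translates.

Let $X^{s,r}$ be the Bourgain space with norm $\|\langle\xi\rangle^s\langle\tau-\Omega(\xi)\rangle^r\hat v\|_{L^2}$. Put $Z^s=X^{s,-0.48}$, and let $X^s$ be the space of restrictions of $X^{s,0.51}$ to $I$.

\begin{lemma}\label{standard}
We have $\|v\|_{X^s}\lesssim\|v(0)\|_{H^s}+T^{1/100}\|1_I\cL v\|_{Z^s}$. If $v$ has spectrum in $\mathcal A_\la$, then
\begin{equation}\label{str}
\|v\|_{L^\infty_tL^2_x}+\la^{1/2}\|v\|_{L^4_tL^\infty_x}+\la^{3/2}\|v\|_{L^\infty_xL^2_t}\lesssim\|v\|_{X^0}.
\end{equation}
If moreover $w$ has spectrum in $\mathcal A_\mu$ and $\Lambda=\max(\la,\mu)\geqslant8\min(\la,\mu)$, then
\begin{equation}\label{bil}
\|vw\|_2\lesssim\Lambda^{-3/2}\|v\|_{X^0}\|w\|_{X^0},\qquad
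\|vw\|_2\lesssim\Lambda^{-11/8}\|v\|_{X^0}\|w\|_{X^{0,0.48}}.
\end{equation}
\end{lemma}
\begin{proof}
The first estimate is standard \cite[Section~2.6]{Tao}. By the transfer principle given there, it suffices to prove \eqref{str} and the first part of \eqref{bil} for free solutions. Bounded frequencies are handled by Bernstein's inequality. For large $\la$ we have $|\Omega'|\sim\la^3$ and $|\Omega''|\sim\la^2$ on $\mathcal A_\la$, so \eqref{str} consists of the Strichartz and smoothing estimates of \cite{KPV}. The bilinear estimate follows from Plancherel's theorem and a change of variables with Jacobian $|\Omega'(\xi)-\Omega'(\xi')|\sim\Lambda^3$. Interpolating it with $\|vw\|_2\lesssim\Lambda^{1/2}\|v\|_{X^0}\|w\|_{2}$ loses $\Lambda^{2/17}$ and gives the last inequality.
\end{proof}

At the energy level we cannot bound $\cL v$ in $Z^0$. The next proposition gives bilinear estimates that need only its effect on the densities $\rho_v=|v|^2$ and $j_v=\langle Dv,v\rangle$, namely
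$$\dot\rho_v=2\langle v,\cL v\rangle,\qquad \dot j_v=\langle Dv,\cL v\rangle+\langle v,D\cL v\rangle.$$
We use the following coordinates for four frequencies:
\begin{equation}\label{coord}
\begin{aligned}
\xi_1&=\zeta+\alpha+\beta+\nu,&\xi_2&=\zeta+\alpha-\beta-\nu,\\
\xi_3&=\zeta-\alpha-\beta+\nu,&\xi_4&=\zeta-\alpha+\beta-\nu.
\end{aligned}
\end{equation}
Thus $\xi_1-\xi_2+\xi_3-\xi_4=4\nu$. The quartic form with symbol $\sigma$ is
\begin{equation}\label{form}
(2\pi)^{-4}\int\sigma(\xi)\bigl(\hat v(\xi_1)\cdot\overline{\hat v(\xi_2)}\bigr)\bigl(\hat w(\xi_3)\cdot\overline{\hat w(\xi_4)}\bigr)e^{4i\nu x}\,d\xi .
\end{equation}
Its integral in $x$ depends only on the values of $\sigma$ on $\nu=0$. Put $V(\xi,\xi')=(\Omega(\xi)-\Omega(\xi'))/(\xi-\xi')$. On $\nu=0$ we have
\begin{equation}\label{res}
V(\xi_1,\xi_2)-V(\xi_3,\xi_4)=(\xi_1-\xi_4)\cD,\qquad
\cD=\sum_j\xi_j^2+\frac12\Bigl(\sum_j\xi_j\Bigr)^2-2\kappa,
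\end{equation}
since both sides equal $8\alpha(3\zeta^2+\alpha^2+\beta^2)-4\kappa\alpha$.

\begin{proposition}\label{morawetz}
There is $\delta\in(0,1/100]$ with the following property. Let $v,w\in C^1(I;L^2(\R;\C^n))$ have spectra in intervals of length at most $\delta\la$, contained in $\mathcal A_\la$ and in $[-2\la,2\la]$ respectively. Suppose that $\|v\|_{L^\infty_tL^2_x}\leqslant\om$ and $\|w\|_{L^\infty_tL^2_x}\leqslant\om'$, and put $\Gamma_v=\|\dot\rho_v\|_1+\la^{-1}\|\dot j_v\|_1$. Then
\begin{equation}\label{M1}
\la\sup_y\|\p_x(v\otimes\overline{w^y})\|_2^2\lesssim\om^2\om'^2+\om'^2\Gamma_v+\om^2\Gamma_w.
\end{equation}
If the interval of $w$ lies in $[-\la/4,\la/4]$, and $\dot\rho_v=\p_xf_v+S_v$, $\dot\rho_w=\p_xf_w+S_w$ with $f_v,f_w\in L^2$, then
\begin{equation}\label{M2}
\begin{aligned}
\la^3\sup_y\|v\otimes w^y\|_2^2\lesssim{}&\om^2\om'^2+\om'^2\|S_v\|_1+\om^2\|S_w\|_1\\
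&+\sup_y\bigl(\|f_v\rho_w^y\|_1+\|f_w^y\rho_v\|_1\bigr).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
For $\la<4$ use Bernstein's inequality. Let $\la\geqslant4$, and consider
$$\mathcal I_0=\iint_{x<x'}\rho_v(x)\rho_w^y(x'),\qquad
\mathcal I_1=\iint_{x<x'}\{j_v(x)\rho_w^y(x')-\rho_v(x)j_w^y(x')\}.$$
They are $O(\om^2\om'^2)$ and $O(\la\om^2\om'^2)$ respectively. Along the linear flow, the time derivative of a quadratic density with symbol $m$ is the $x$-derivative of the density with symbol $mV$. By \eqref{res}, the linear parts of $d\mathcal I_0/dt$ and $d\mathcal I_1/dt$ are therefore the integrals of the forms in $(v,w^y)$ with symbols
$$(\xi_1-\xi_4)\cD\quad\text{and}\quad(\xi_1-\xi_4)(\xi_2-\xi_3)\cD.$$
Note that $1$ is the symbol of $|v\otimes w^y|^2$, and $(\xi_1-\xi_4)(\xi_2-\xi_3)$ is that of $|\p_x(v\otimes\overline{w^y})|^2$.

On the box formed by the four intervals we have $\cD\sim\la^2$, and in the second case $|(\xi_1-\xi_4)\cD|\sim\la^3$. Hence $\cD$, and in the second case $(\xi_1-\xi_4)\cD$, equals on the box its value at the center times $1+r$, where $r$ is the Fourier transform of a measure of mass $O(\delta)$. After integration in $t$, the term $1$ produces the norm to be estimated. By the Schwarz inequality, $r$ contributes at most $O(\delta)$ times its supremum over $y$, which is absorbed if $\delta$ is small. The terms containing $\dot\rho$ and $\dot j$ give the remaining terms in \eqref{M1} and \eqref{M2}; in the latter we integrate $\p_xf_v$ and $\p_xf_w$ exactly.
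\end{proof}

\section{Moving Frames}\label{frames}
Reversing time replaces $J$ by the K\"ahler structure $-J$, so it suffices to consider $t\geqslant0$. For $0<r\leqslant|a|^{1/2}$, the map
\begin{equation}\label{scale}
u^{(r)}(t,x)=u(r^4t/a,rx)
\end{equation}
satisfies \eqref{pde} with the coefficients $(a,1,b,c)$ replaced by $(1,\kappa,b/a,c/a)$, where $\kappa=r^2/a$. Its energy is $r$ times that of $u$. Until Section~\ref{proofs} we consider this normalized equation, and write $b,c$ for $b/a,c/a$.

A unitary frame is a pair $e=(u,E)$, where $u\in N$ and $E:\C^n\to T_uN\subset\R^d$ is an isometry with $JE=Ei$. The frames form a compact submanifold of a Euclidean space. We write $\phi(e)$ for smooth functions on it. Along a curve $u$ we choose $E$ with $\nabla_xE=0$, which is possible since $\nabla J=0$, and define $q$ by $u_x=Eq$. Then $e_x=\Xi(e)q$, with $\Xi$ smooth and the right side real linear in $q$. In particular, $\phi(e)_x$ is a sum of terms $\phi'(e)q$ and $\phi'(e)\bar q$.

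Let $u$ be a smooth solution. Write $u_t=Ep$ and $\nabla_tE=EA$, so that $A$ is skew-Hermitian. With $\mathcal R(X,Y)=E^{-1}R(EX,EY)E$, where $R$ is the curvature tensor, we have
\begin{gather*}
p=iq_{xxx}+i\kappa q_x+G,\qquad G=ib|q|^2q_x+ic\langle q_x,q\rangle q,\\
q_t+Aq=p_x,\qquad A_x=\mathcal R(q,p).
\end{gather*}
The form $\cK(X,Y)=\mathcal R(X,iY)$ is symmetric. Let $\cK'$ and $\cK''$ be obtained by differentiating its coefficients in $x$. The Leibniz rule gives
\begin{align}
A&=\cK(q,q_{xx})-\tfrac12\cK(q_x,q_x)+\tfrac\kappa2\cK(q,q)-\cK'(q,q_x)+B,\label{A}\\
B_x&=\tfrac32\cK'(q_x,q_x)+\cK''(q,q_x)-\tfrac\kappa2\cK'(q,q)+\mathcal R(q,G).\label{B}
\end{align}
Replacing $E$ by $E\gamma(t)$, with $\gamma(t)$ unitary, changes $B$ into $\gamma^{-1}B\gamma+\gamma^{-1}\gamma'$. Hence we can arrange $B(t,-\infty)=0$, for any parallel frame at $t=0$. We arrive at
\begin{align}
\cL q&=F:=\mathcal C+\cK'(q,q_x)q-Bq,\label{q}\\
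e_x&=\Xi(e)q,\qquad e_t=\Xi(e)p+(0,EA),\label{e}
\end{align}
where $\mathcal C=G_x-\{\cK(q,q_{xx})-\frac12\cK(q_x,q_x)+\frac\kappa2\cK(q,q)\}q$. A pair $(e,q)$ satisfying \eqref{A}--\eqref{e} with $B(t,-\infty)=0$ is called a \emph{framed solution}.

The matrix $B$ is skew-Hermitian. Up to complex conjugation, $B_x$ is a sum of terms $\phi(e)qq_xq_x$, $\phi(e)qqq$ and $\phi(e)qqqq_x$. Since $N$ is K\"ahler,
$$\cK(X,Y)Z=i\{\Theta(X,Y,Z)+\Theta(Y,X,Z)\},$$
where $\Theta(X,Y,Z)$ is a real multiple of $R_{j\bar kl\bar m}X^j\bar Y^kZ^l$. The form $\Phi(X,Y,Z,W)=\Theta(X,Y,Z)\cdot\bar W$ is linear in $X,Z$, antilinear in $Y,W$, and satisfies
\begin{equation}\label{sym}
\Phi(X,Y,Z,W)=\Phi(Z,W,X,Y)=\overline{\Phi(Y,X,W,Z)}.
\end{equation}
The same holds for $\Theta_0(X,Y,Z)=(X\cdot\bar Y)Z$ and its form $\Phi_0$. Thus $\mathcal C$ is a \emph{real} linear combination of terms
\begin{equation}\label{cubic}
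i\Theta(\p_x^{j_1}q,\p_x^{j_2}q,\p_x^{j_3}q),\qquad j_1+j_2+j_3\in\{0,2\},
\end{equation}
and of the same terms with $\Theta_0$. Finally, integration by parts gives
\begin{equation}\label{mass}
\frac d{dt}\|q\|_{L^2}^2=-2\int\langle q_x,p\rangle\,dx=-2c\int\langle q_x,q\rangle\langle q_x,iq\rangle\,dx.
\end{equation}

For $s\geqslant0$ put $\|\phi\|_{Y^s}=\|\phi\|_{L^\infty}+\|\phi_x\|_{H^s}$. The paraproduct decomposition gives
\begin{equation}\label{prod}
\|\phi f\|_{H^s}\lesssim\|\phi\|_{L^\infty}\|f\|_{H^s}+\|\phi_x\|_{H^{s-1/2}}\|f\|_{L^2}.
\end{equation}
So $Y^s$ is an algebra. By Moser's estimate, $\|\phi(e)_x\|_{H^s}\lesssim\|e_x\|_{H^s}$, and $e\mapsto\phi(e)$ is Lipschitz on bounded subsets of $Y^s$.

\begin{lemma}\label{norms}
Let $e,\tilde e$ be parallel frames along $u,\tilde u\in H^{s+1}(\R;N)$, $s\geqslant0$. Then $\|e_x\|_{H^s}\sim\|q\|_{H^s}\sim\|u_x\|_{H^s}$, with constants depending on $\|u_x\|_{L^2}$. With constants depending on $\|u_x\|_{H^s}+\|\tilde u_x\|_{H^s}$,
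$$\|e-\tilde e\|_{Y^s}\sim\|e-\tilde e\|_{L^\infty}+\|q-\tilde q\|_{H^s}\sim\|e-\tilde e\|_{L^\infty}+\|u_x-\tilde u_x\|_{H^s},$$
and $\tilde e$ can be chosen so that $\|e-\tilde e\|_{L^\infty}\lesssim\|u-\tilde u\|_{H^1}$.
\end{lemma}
\begin{proof}
Each of $e_x$, $q$, $u_x$ is obtained from any other by multiplication by a matrix $\phi(e)$. The equivalences are clear for $s=0$. They follow for all $s$ from \eqref{prod}, by induction in steps of $1/2$. For the first one we also absorb $\|e_x\|_{H^{s-1/2}}$ by interpolation between $L^2$ and $H^s$.

Choose $\tilde e$ with $|e-\tilde e|\lesssim|u-\tilde u|$ at $x=0$. Regard $E,\tilde E$ as real matrices, and put $O=\tilde E^{\sf T}E$. The columns of $E_x$ are normal to $N$ at $u$, and those of $\tilde E$ are tangent at $\tilde u$. The same holds with the roles exchanged. Hence $|O_x|\lesssim(|u_x|+|\tilde u_x|)|u-\tilde u|$, and so $\|O-\mathrm{Id}\|_{L^\infty}\lesssim\|u-\tilde u\|_{H^1}$. Since $\tilde E\tilde E^{\sf T}$ is the projection to $T_{\tilde u}N$, we have $|E-\tilde EO|\lesssim|u-\tilde u|$. This proves the last assertion.
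\end{proof}

\section{Short-Time Estimates}\label{short}
We begin with the nonlinear terms of \eqref{q}.

\begin{lemma}\label{multi}
Let $s\geqslant1/2$ and $W=\phi\,\p_x^{j_1}v_1\cdots\p_x^{j_m}v_m$, where any factor may be conjugated. Suppose that $m=3$ and $\sum j_l\leqslant2$, or that $m=4$ and $\sum j_l\leqslant1$. Let $\Sigma_s$ be the sum of the products $\|\phi\|_{L^\infty_tY^{s_0}}\prod\|v_l\|_{X^{s_l}}$ in which one index equals $s$ and the others equal $1/2$. Then $\|1_IW\|_{Z^s}\lesssim\Sigma_s$. If all $j_l\leqslant1$, then also
$$\|W\|_{L^2_tL^1_x}\lesssim\Sigma_{1/2},\qquad\|W\|_{L^2_tH^{s-1/2}}\lesssim\Sigma_s.$$
\end{lemma}
\begin{proof}
Decompose the $v_l$ dyadically, and relabel so that their frequencies are $\la_1\geqslant\dots\geqslant\la_m$. If $m=4$, we place $v_4$ in $L^\infty$. Its sum over $\la_4\leqslant\la_3$ costs at most $\la_3$, which replaces the missing derivative. So it suffices to treat $m=3$. The derivatives cost $\la_1^2$, or $\la_1\la_2$ if all $j_l\leqslant1$. Put $h=\prod\|v_l\|_{X^{1/2}}$. We have
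\begin{align}
\|v_1v_2v_3\|_2&\lesssim\la_1^{-2}\la_3^{-1/2}h,\label{t1}\\
\la_1\la_2\|v_1v_2v_3\|_{L^2_tL^1_x}&\lesssim(\la_3/\la_1)^{1/2}h,\label{t2}\\
\la_1^2\|v_1v_2v_3\|_{L^{4/3}_tL^2_x}&\lesssim\la_1^{-1/2}(\la_3/\la_1)^{1/2}h\quad\text{if }\la_2\sim\la_1.\label{t3}
\end{align}
Indeed, if $8\la_3\leqslant\la_1$, apply \eqref{bil} to $v_1v_3$, and place $v_2$ in $L^\infty$, $L^\infty_tL^2_x$ and $L^4_tL^\infty_x$ respectively. Otherwise use only the first two norms in \eqref{str}.

To estimate $P_\mu(1_IW)$ in $Z^0$, test it against $w$ with spectrum in $\mathcal A_\mu$ and $\|w\|_{X^{0,0.48}}\leqslant1$. Then $\|w\|_{L^4_tL^2_x}\lesssim1$. There are four cases. In the first three we omit the factor $\|\phi\|_{L^\infty_tY^{1/2}}$.
\begin{itemize}
\item If $\mu\lesssim\la_1\sim\la_2$, we obtain the right side of \eqref{t3}.
\item If $\mu\sim\la_1\gg\la_2$, apply \eqref{bil} to $wv_2$ and to $v_1v_3$. This gives $\la_1^{-11/8}h$.
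\item If $\mu,\la_2\ll\la_1$, only frequencies $\gtrsim\la_1$ of $\phi$ contribute. This part of $\phi$ is $O(\la_1^{-1})$ in $L^\infty$, so \eqref{t1} gives $\la_1^{-1}h$.
\item If $\mu\gg\la_1$, only frequencies $\sim\mu$ of $\phi$ contribute. Place this part in $L^\infty_tL^2_x$, $wv_1$ in $L^2$, and $v_2,v_3$ in $L^4_tL^\infty_x$. This gives $\mu^{-s-7/8}\|\phi\|_{L^\infty_tY^s}h$.
\end{itemize}
Multiply by $\mu^s$, and note that $\mu^s\la_1^{-1/2}\|v_1\|_{X^{1/2}}\sim(\mu/\la_1)^s\|v_1\|_{X^s}$. Schur's test then bounds the $\ell^2_\mu$ norm of the sum by $\Sigma_s$.

The estimate in $L^2_tL^1_x$ follows by summing \eqref{t2}. By \eqref{t1},
$$\la_1\la_2\|v_1v_2v_3\|_2\lesssim(\la_2/\la_1)\la_3^{-1/2}h,$$
which is also summable. In $H^{s-1/2}$, output frequencies $\lesssim\la_1$ cost $\la_1^{s-1/2}$, which we attach to $v_1$. For an output frequency $\mu\gg\la_1$, the relevant part of $\phi$ is $O(\mu^{-s-1/2}\|\phi\|_{Y^s})$ in $L^\infty$. This proves the last estimate.
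\end{proof}

\begin{proposition}\label{local}
Let $s\geqslant1/2$ and $M\geqslant1$. There is $T_0=T_0(s,M)>0$ such that the following hold when $T\leqslant T_0$.
\begin{enumerate}
\item[(i)] A smooth framed solution on $I$ with $\|q(0)\|_{H^{1/2}}\leqslant M$ satisfies $\|q\|_{X^s}\lesssim\|q(0)\|_{H^s}$.
\item[(ii)] Two framed solutions with $\|q\|_{X^s},\|\tilde q\|_{X^s}\leqslant M$ satisfy
$$\sup_{t\in I}\bigl(\|e-\tilde e\|_{Y^s}+\|u-\tilde u\|_{L^2}\bigr)\leqslant C(s,M)\bigl(\|e-\tilde e\|_{Y^s}+\|u-\tilde u\|_{L^2}\bigr)\big|_{t=0}.$$
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{prod},
$$\|Bq\|_{L^2_tH^s}\lesssim\|B_x\|_{L^2_tL^1_x}\|q\|_{X^s}+\|B_x\|_{L^2_tH^{s-1/2}}\|q\|_{X^0}.$$
So Lemmas~\ref{standard}, \ref{norms} and \ref{multi} give
$$\|q\|_{X^s}\leqslant C\|q(0)\|_{H^s}+T^{1/100}C(\|q\|_{X^{1/2}})\|q\|_{X^s}.$$
The usual continuity argument in $T$ proves (i) for $s=1/2$, and the general case follows.

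For (ii), put $\Delta=\|q-\tilde q\|_{X^s}+\|e-\tilde e\|_\infty$. Constants may now depend on $M$. The same lemmas give
\begin{equation}\label{dq}
\|q-\tilde q\|_{X^s}\lesssim\|q(0)-\tilde q(0)\|_{H^s}+T^{1/100}\Delta,\qquad\|B-\tilde B\|_{L^2_tL^\infty_x}\lesssim\Delta.
\end{equation}
By the Leibniz rule and \eqref{e}, $e_t-(0,EB)$ is a sum of terms $\p_x^j\{\phi(e)W\}$ with $j\leqslant3$. Here $W$ is either $q$, or a product of two factors, each of type $q$, $qq$ or $q_x$. We claim that $W$ is bounded by $CT^{1/8}$ in $L^2_xL^1_t\cap L^\infty_xL^1_t$, and $W-\tilde W$ by $CT^{1/8}\Delta$. Indeed, \eqref{str} and Bernstein's inequality give $X^{1/2}\subset L^8_tL^r_x$ for $2\leqslant r\leqslant\infty$, and
$$\|\p_xP_\la v\|_{L^\infty_xL^2_t}\lesssim\min(\la^{-1},T^{1/2}\la)\|v\|_{X^{1/2}},\qquad
\|\p_xP_\la v\|_2\lesssim T^{1/2}\la^{1/2}\|v\|_{X^{1/2}}.$$
Interpolation and summation over $\la$ bound each of the factors in $L^4_xL^2_t\cap L^\infty_xL^2_t$ by $CT^{1/8}$, and the claim follows.

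We integrate the equation for $e-\tilde e$ in time at frequencies $\leqslant\mu$, and use $\|e_x-\tilde e_x\|_{L^2}\lesssim\Delta$ at higher frequencies. This gives
$$\|e-\tilde e\|_\infty\lesssim\|e(0)-\tilde e(0)\|_{L^\infty}+(\mu^3T^{1/8}+\mu^{-1/2})\Delta.$$
Choose $\mu$ large and then $T_0$ small. With \eqref{dq} we obtain $\Delta\lesssim\|e(0)-\tilde e(0)\|_{Y^s}$. The first component of $e_t$ is $u_t$, and it does not contain $B$. Hence the bound in $L^2_xL^1_t$ gives $\|P_1(u-\tilde u)(t)\|_{L^2}\lesssim\|u(0)-\tilde u(0)\|_{L^2}+\Delta$. The higher frequencies of $u-\tilde u$ are controlled by $\|e_x-\tilde e_x\|_{L^2}$.
\end{proof}

\section{Uniform Energy Estimates}\label{energy}
In this section $(e,q)$ is a nonconstant smooth framed solution on $I$, and we assume that $\sup_I\|q(t)\|_{L^2}\leqslant\ep\leqslant1$.

Split each $P_\la$ into boundedly many pieces, so as to obtain a smooth partition of unity $\{\chi_k\}$ with $0\leqslant\chi_k\leqslant1$ and $|\chi_k^{(j)}|\lesssim\la_k^{-j}$. Each $\chi_k$ is supported in an interval of length at most $\delta\la_k$ contained in $\mathcal A_{\la_k}$. Put $q_k=\chi_k(D)q$. An \emph{envelope} is a sequence $\om_\la$ such that
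$$\|q_k\|_{L^\infty_tL^2_x}\leqslant\om_{\la_k}\leqslant\ep,\qquad\om_\la\text{ is nonincreasing},\qquad\la\om_\la\text{ is nondecreasing}.$$
The constant sequence $\ep$ is an envelope. We write
$$\theta_\la=T+\la^{-1},\qquad\ell_\la=1+\log\la.$$

\begin{proposition}\label{boot}
There are $\ep_0,K>0$ such that, if $\ep\leqslant\ep_0$, then for every envelope and every $y\in\R$,
\begin{alignat}{2}
\|\p_x(q_k\otimes\overline{q_l^y})\|_2&\leqslant K\theta_{\la_k}^{1/2}\om_{\la_k}\om_{\la_l}&\qquad&\text{if }\la_l\leqslant\la_k,\label{H1}\\
\|q_k\otimes q_l^y\|_2&\leqslant K\la_k^{-4/3}\om_{\la_k}\om_{\la_l}&&\text{if }8\la_l\leqslant\la_k.\label{H2}
\end{alignat}
\end{proposition}

We first assume \eqref{H1} and \eqref{H2} with some $K$, and draw consequences with constants depending on $K$.

A \emph{$\la$-symbol} is a smooth function $m$ supported where $\langle\xi\rangle\sim\la$, with $|m^{(j)}|\lesssim\la^{-j}$. Our constants depend on finitely many of these bounds. We call $m$ \emph{narrow} if $\supp m\subset\supp\chi_k$ for some $k$ with $\la_k=\la$. A \emph{$\la$-wave} is a component of a translate of $m(D)q$. It is a finite sum of averages of translates of components of $q_k$ with $\la_k\sim\la$. In products of waves any factor may be conjugated, and $\prod\om$ denotes the product of the corresponding values of the envelope. We use four facts.

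\smallskip\noindent
(W1) \emph{A $\la$-wave $v$ satisfies $\|v\|_\infty\lesssim\la^{1/2}\om_\la$, and $\|v\|_{L^p_tL^\infty_x}^p\lesssim\theta_\la\om_\la^p$ for $1\leqslant p\leqslant6$. A product of at most four waves has $L^2$ norm $\lesssim\prod\om$, with an additional factor $\theta_\la^{1/2}$ if all are $\la$-waves.}

Apply $\|\rho\|_{L^\infty}^3\lesssim\|\rho\|_{L^1}\|\rho_x\|_{L^2}^2$ to $\rho=|q_k|^2$, and use \eqref{H1}. This gives the case $p=6$. The rest follows from the inequalities of Bernstein and H\"older, since $T\leqslant\theta_\la\leqslant2$.

\smallskip\noindent
(W2) \emph{If the spectra of two waves are at distance $\gtrsim\Lambda$, then $\|vw\|_2\lesssim\Lambda^{-1}\prod\om$.}

Indeed, $\|v\bar w\|_2\lesssim\Lambda^{-1}\|\p_x(v\bar w)\|_2$, and \eqref{H1} applies.

\smallskip\noindent
(W3) \emph{Consider a product of three to six waves whose largest frequency is $\Lambda$ and whose smallest is $\ll\Lambda$. Its $L^1$ norm is $\lesssim\Lambda^{-4/3}\prod\om$.}

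Apply \eqref{H2} to these two waves, and (W1) to the others.

\smallskip\noindent
(W4) \emph{Let four waves be formed from $q_{k_1},\dots,q_{k_4}$, where $\Lambda=\max\la_{k_j}\geqslant64\min\la_{k_j}$. Suppose that $|\xi_1-\xi_2+\xi_3-\xi_4|\leqslant\Lambda/50$ for some $\xi_j\in\supp\chi_{k_j}$. Then their product has $L^1$ norm $\lesssim\Lambda^{-7/3}\prod\om$.}

By symmetry let $\la_{k_4}$ be the smallest, so that $|\xi_4|\leqslant\Lambda/32$. Then one of $\xi_1,\xi_3$, say $\xi_1$, has modulus at least $\Lambda/5$. Hence $\la_{k_1}\geqslant\Lambda/8\geqslant8\la_{k_4}$, and the supports of $\chi_{k_2}$ and $\chi_{k_3}$ are at distance at least $\Lambda/10$. Apply \eqref{H2} to the first pair and (W2) to the second.

\smallskip
The next lemma is the main step.

\begin{lemma}\label{flux}
Assume \eqref{H1} and \eqref{H2}. Let $m$ be a real $\la$-symbol, and put $\dot\rho_m=2\langle m(D)q,m(D)F\rangle$. Then $\dot\rho_m=\p_xf+S$, where
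$$\|S\|_1\lesssim\ep^2\la^{3/4}\om_\la^2,$$
and $|f|$ is bounded by $\la\ell_\la$ times an average of products $|v_1v_2v_3v_4|$ of $\la$-waves, such that the spectrum of $v_1$ lies within $\la/100$ of $\supp m$. If $m$ is narrow, then
\begin{equation}\label{narrow}
\|S\|_1\lesssim(\ep^2+T\ell_\la\om_\la^2)\om_\la^2,\qquad\|\dot\rho_m\|_1\lesssim\ep^2\la\theta_\la\om_\la^2.
\end{equation}
\end{lemma}
\begin{proof}
Call a $\la$-wave \emph{distinguished} if its spectrum lies within $\la/100$ of $\supp m$. We decompose every $q$ in $F$ into the $q_k$. A term is \emph{balanced} if all its frequencies lie within a fixed large factor of $\la$. A sum of terms is \emph{negligible} if its $L^1$ norm is $\lesssim\ep^2\om_\la^2$. Negligible terms are put in $S$, and are compatible with all the assertions. If $\la\lesssim1$, the balanced terms are negligible by (W1). So we assume that $\la$ is large when we treat them. We shall use
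\begin{equation}\label{env}
\la_*\om_{\la_*}\lesssim\Lambda\om_\la\quad\text{whenever }\la,\la_*\lesssim\Lambda.
\end{equation}

\emph{Step 1. Terms of order one.} By such a term we mean $O(\la_*)$ times an average of products of a translate of some $\phi(e)$, a distinguished wave, and four or five further waves whose largest frequency is $\la_*$. Suppose that it is unbalanced, and put $\Lambda=\max(\la,\la_*)$. By (W3) and \eqref{env}, its $L^1$ norm is $\lesssim\Lambda^{-1/3}\ep^3\om_\la^2$. For each $\Lambda$ there are $O(\ell_\Lambda^5)$ such terms. Their sum is therefore negligible, even after multiplication by $\ell_\la$. The term $\cK'(q,q_x)q$ in $F$ gives only terms of order one.

\emph{Step 2. The nonlocal term.} Since $B$ is skew-Hermitian, it contributes
$$-2\sum_l\langle m(D)q,[m(D),B]q_l\rangle.$$
Put $\mu=\max(\la,\la_l)$. Then $[m(D),B]q_l$ is $\mu^{-1}$ times an average of $B_x^yq_l^{y'}$. For $\la_l\lesssim\la$, this follows by writing $B(x-z)-B(x)$ as an integral of $B_x$ under the kernel of $m(D)$. For $\la_l\gg\la$, the commutator is $m(D)(Bq_l)$, and only frequencies $\sim\la_l$ of $B$ contribute.

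The quartic part of $B_x$ has one derivative. It gives terms of order one with six waves, and the balanced ones have $L^1$ norm $\lesssim\om_\la^6$ thanks to the factor $\mu^{-1}$.

In the cubic part of $B_x$, let the frequencies be $\la_1\geqslant\la_2\geqslant\la_3$. The derivatives cost at most $\la_1\la_2$. If $\la_2\lesssim\mu$, we have a term of order one. If $\la_2\gg\mu$, pair the waves of frequencies $\la_1,\la_2$ with $m(D)q$ and $q_l$ respectively, use \eqref{H2} twice, and place the last wave in $L^\infty$. The result is
$$(\la_1\la_2)^{-1/3}\la_3^{1/2}\ep^3\om_\la\om_{\la_1}\lesssim\la_1^{-1/6}\ep^3\om_\la^2,$$
and the sum of these terms is negligible.

\emph{Step 3. Unbalanced cubic terms.} Consider a term \eqref{cubic} with coefficient $\phi(e)$ and inputs $q_{k_1},q_{k_2},q_{k_3}$. Decompose also the first factor of $\dot\rho_m$ into pieces $m(D)q_{k_4}$. Let $\la_*$ be the largest input frequency, and $\Lambda$ the largest of the four. The derivatives cost $\la_*^2$.

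Split $\phi(e)$ into a part with spectrum in $|\xi|\leqslant\Lambda/100$ and a remainder. The remainder is $O(\Lambda^{-1})$ in $L^\infty_tL^2_x$. Apply \eqref{H2} to the waves of largest and smallest frequency, and place the other two in $L^4_tL^\infty_x$. This gives $\la_*^2\Lambda^{-7/3}\prod\om$.

For the first part of $\phi(e)$, suppose that $m$ is narrow or that $\la\ll\Lambda$. Then $\supp m$ has diameter at most $\Lambda/100$. So the term vanishes unless the hypothesis of (W4) holds, and we obtain the same bound. By \eqref{env} this bound is $\lesssim\Lambda^{-1/3}\ep^2\om_\la^2$, and the sum is negligible. In the remaining case $m$ is not narrow and $\Lambda\sim\la$. There are $O(\ell_\la^3)$ such terms, and by (W3) each is $O(\la^{2/3}\ep^2\om_\la^2)$ in $L^1$. We put them in $S$.

\emph{Step 4. Balanced cubic terms.} We commute $m(D)$ with the coefficients of $\Theta$. As in Step~2, the commutator gains $\la^{-1}$ and contains $\phi(e)_x$, so it consists of terms of order one.

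Let $\Phi[\sigma]$ be defined as in \eqref{form}, with $v=w=q$ and with $\Phi$ in place of $\Phi_0$. What remains is a real linear combination of terms $\operatorname{Im}\Phi[\sigma]$, and of the same terms with $\Phi_0$. Here $\sigma$ is a real monomial of degree at most two, multiplied by
$$m(\xi_4)m(\xi_1-\xi_2+\xi_3)\chi_{k_1}(\xi_1)\chi_{k_2}(\xi_2)\chi_{k_3}(\xi_3).$$
In the coordinates \eqref{coord}, the two permutations in \eqref{sym} are $(\alpha,\beta)\mapsto(-\alpha,-\beta)$ and $(\beta,\nu)\mapsto(-\beta,-\nu)$. Hence $i\operatorname{Im}\Phi[\sigma]=\Phi[\sigma_0]$, where $\sigma_0$ is the part of $\sigma$ which is even under the first and odd under the second. On $\nu=0$, the symbol $\sigma_0$ is odd in each of $\alpha$ and $\beta$. Taylor's formula gives
\begin{equation}\label{divide}
\sigma_0=\la\nu\sigma_1+\alpha\beta\sigma_2,\qquad|\p^\gamma\sigma_1|+|\p^\gamma\sigma_2|\lesssim\la^{-|\gamma|}.
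\end{equation}
On $\supp\sigma_0$ all the $\xi_j$ have size $\la$, and one of them lies in $\supp m$. Multiplying \eqref{divide} by a cutoff equal to one there, we may assume that the forms with symbols $\sigma_1,\sigma_2$ are averages of products of four $\la$-waves, one of which is distinguished.

Both $\nu$ and $\beta$ are linear combinations of $\xi_1-\xi_2$ and $\xi_3-\xi_4$. Thus $\Phi[\sigma_0]$ is $\la$ times an average of terms $\phi(e)\p_x(v_1\bar v_2)v_3\bar v_4$. By \eqref{H1} and (W1),
\begin{equation}\label{crude}
\|\Phi[\sigma_0]\|_1\lesssim\la\theta_\la\om_\la^4.
\end{equation}

To obtain the finer decomposition, put $\sigma_3=\alpha\beta\sigma_2/(1+\alpha^2+\beta^2)$. A dyadic decomposition in $(\alpha,\beta)$ shows that $\sigma_3$ is the Fourier transform of a measure of mass $O(\ell_\la)$. We have
\begin{align*}
\sigma_0={}&\sigma_3\bigl\{1+\tfrac14(\xi_1-\xi_4)(\xi_2-\xi_3)+\tfrac14(\xi_1-\xi_2)(\xi_4-\xi_3)\bigr\}\\
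&+\nu(\la\sigma_1+2\nu\sigma_3).
\end{align*}
The first line gives products of four waves, and products of two factors of the form $\p_x(v\bar v')$. By (W1) and \eqref{H1}, its $L^1$ norm is
\begin{equation}\label{log}
\lesssim\ell_\la\theta_\la\om_\la^4\lesssim(\ep^2+T\ell_\la\om_\la^2)\om_\la^2,
\end{equation}
and we put it in $S$. Since $4i\nu$ is the symbol of $\p_x$, the second line gives $\p_xf$, with $f$ as required, plus a term in which $\p_x$ falls on the coefficients of $\Phi$. The latter is $\ell_\la$ times a sum of terms of order one.

\emph{Step 5. Balanced terms of order one with five waves.} By (W1), each has $L^1$ norm $\lesssim\la\theta_\la\om_\la^5$. Together with \eqref{crude} and Steps~1--3, this proves the second estimate in \eqref{narrow}.

Each of these terms arose from differentiating the coefficients of $\cK$ or $\Theta$. So it contains at least two conjugated and two unconjugated waves. It is therefore an average of terms $\la\phi v_0W$, where $W=(v_1\bar v_2)(v_3\bar v_4)$. Write $\la v_0=\p_x\tilde v_0$, where $\tilde v_0$ is again a $\la$-wave or the conjugate of one. Then
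$$\la\phi v_0W=\p_x(\phi\tilde v_0W)-\phi\tilde v_0W_x-\phi_x\tilde v_0W.$$
We add $\phi\tilde v_0W$ to $f$, after bounding a wave other than the distinguished one in $L^\infty$. By \eqref{H1} and (W1),
$$\|\tilde v_0W_x\|_1\lesssim\theta_\la\om_\la^5,\qquad
\|\phi_x\tilde v_0W\|_1\leqslant\|\phi_x\|_{L^\infty_tL^2_x}\|\tilde v_0\|_{L^\infty_tL^2_x}\|W\|_{L^1_tL^\infty_x}\lesssim\theta_\la\om_\la^5.$$
Even with the factor $\ell_\la$ from Step~4, these terms obey \eqref{log}. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{boot}]
Let $K(\tau)$ be the best constant in \eqref{H1} and \eqref{H2} on $[0,\tau]$, with the given envelope. Since $q$ is smooth and $\om_\la\geqslant\om_1/\la$, the function $K(\tau)$ is finite and continuous, and it tends to $0$ with $\tau$. So it suffices to show that the estimates with a constant $K$ imply the same estimates with $(C+C_K\ep^2)^{1/2}$, where $C$ does not depend on $K$.

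Apply Proposition~\ref{morawetz} to $v=q_k$ and $w=q_l$, with $\la=\la_k$. The density $4\la_k^{-1}j_{q_k}$ is the difference of the densities $|m(D)q|^2$ for the narrow symbols $m=(1\pm\xi/\la_k)\chi_k$, and similarly for $q_l$. As $\la\theta_\la$ is nondecreasing, \eqref{narrow} gives
$$\Gamma_v\leqslant C_K\ep^2\la\theta_\la\om_{\la_k}^2,\qquad\Gamma_w\leqslant C_K\ep^2\la\theta_\la\om_{\la_l}^2.$$
Hence \eqref{M1} improves \eqref{H1}.

Now let $8\la_l\leqslant\la_k$. Take the decompositions of Lemma~\ref{flux} for $m=\chi_k$ and $m=\chi_l$. The distinguished waves in $f_v$ have spectra at distance $\gtrsim\la$ from that of $w$. By (W2) and (W1),
$$\|f_v\rho_w^y\|_1\leqslant C_K\la\ell_\la\sup\|v_1w^y\|_2\|v_2v_3v_4w^y\|_2\leqslant C_K\ell_\la\om_{\la_k}^4\om_{\la_l}^2.$$
In the same way $\|f_w^y\rho_v\|_1\leqslant C_K\ell_\la\om_{\la_l}^4\om_{\la_k}^2$. Now \eqref{M2} and \eqref{narrow} give
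$$\|q_k\otimes q_l^y\|_2^2\leqslant(C+C_K\ep^2)\la^{-3}\ell_\la\om_{\la_k}^2\om_{\la_l}^2,$$
which improves \eqref{H2}.
\end{proof}

From now on $K$ is fixed, and we drop the assumption on $\sup_I\|q(t)\|_{L^2}$.

\begin{proposition}\label{apriori}
There is $\ep\in(0,\ep_0]$ such that every smooth framed solution on $I=[0,T]$, $T\leqslant1$, with $\|q(0)\|_{L^2}\leqslant\ep/2$ satisfies the following.
\begin{enumerate}
\item[(i)] $\sup_I\|q(t)\|_{L^2}\leqslant\ep$.
\item[(ii)] For $0<s<1$, $\sup_I\|q(t)\|_{H^s}$ is bounded in terms of $s$ and $\|q(0)\|_{H^s}$.
\item[(iii)] For $\varphi\in C_0^\infty(\R)$, $\|\varphi q\|_{L^2_tH^{5/4}}\leqslant C_\varphi$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By continuity it suffices to assume (i) and to show that $\|q\|_{L^2}^2$ changes by $O(\ep^4)$. We use the constant envelope. On $\nu=0$, the integrand in \eqref{mass} has symbol $i\beta(\zeta-\alpha)$. The term $\beta\zeta$ drops out by the first symmetry in \eqref{sym}, so
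$$\frac d{dt}\|q\|_{L^2}^2=2ic\int\Phi_0[\alpha\beta]\,dx.$$
For $\Lambda\geqslant4$, let $\psi_\Lambda$ be the sum of $\prod_j\chi_{k_j}(\xi_j)$ over the quadruples with $\max\la_{k_j}=\Lambda<64\min\la_{k_j}$. The remaining quadruples contribute $O(\ep^4)$ to the time integral, by (W4) or, at bounded frequency, by (W1).

We remove the terms $\psi_\Lambda$ by the corrections $\mathcal N_\Lambda=\int\Phi_0[\psi_\Lambda/\cD]\,dx$, which are $O(\Lambda^{-1}\ep^4)$. By \eqref{res}, on $\nu=0$ we have
$$\Omega(\xi_1)-\Omega(\xi_2)+\Omega(\xi_3)-\Omega(\xi_4)=4\alpha\beta\cD.$$
Hence the linear part of $d\mathcal N_\Lambda/dt$ is $4i\int\Phi_0[\alpha\beta\psi_\Lambda]\,dx$. It remains to estimate the nonlinear part.

The symbol $\Lambda^2\psi_\Lambda/\cD$ is real, symmetric in all its variables, and smooth at scale $\Lambda$. Expand it in a real Fourier series, insert cutoffs, symmetrize in $\xi_1,\xi_2$ and in $\xi_3,\xi_4$, and polarize. This writes $\mathcal N_\Lambda$ as $\Lambda^{-2}$ times a rapidly convergent sum of integrals $\int\rho_m\rho_{m'}\,dx$, where $\rho_m=|m(D)q|^2$ and $m,m'$ are real $\Lambda$-symbols. By Lemma~\ref{flux}, (W1) and \eqref{H1}, for every $t\in I$,
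$$\Bigl|\int_0^t\!\!\int\dot\rho_m\rho_{m'}\Bigr|\leqslant\|S\|_1\|\rho_{m'}\|_\infty+\|f\|_2\|\p_x\rho_{m'}\|_2\lesssim(\Lambda^{7/4}+\Lambda\ell_\Lambda)\ep^6.$$
After multiplication by $\Lambda^{-2}$ this is summable. Thus $\|q\|_{L^2}^2-\frac c2\sum\mathcal N_\Lambda$ changes by $O(\ep^4)$, and (i) follows.

(ii) On $[t_0,t_0+\tau]\subset I$ we use the envelope
$$\om_\la(\tau)=\sup_k\ \min(1,\la_k/\la)\sup_{t_0\leqslant t\leqslant t_0+\tau}\|q_k(t)\|_{L^2}.$$
Put $Q(\tau)=\sup_\la\ell_\la\om_\la(\tau)^2$. This is continuous in $\tau$. The change of $\|q_k\|_{L^2}^2$ is the integral of $S$ for $m=\chi_k$. Since $\min(1,\la_k/\la)\om_{\la_k}\leqslant\om_\la$, the estimate \eqref{narrow} gives
$$\om_\la(\tau)^2\leqslant\om_\la(0)^2+C_1\{\ep^2+\tau Q(\tau)\}\om_\la(\tau)^2,$$
where $C_1$ does not depend on $s$. Take $\ep$ with $C_1\ep^2\leqslant1/4$. As long as $C_1\tau Q(\tau)\leqslant1/2$, we have $\om_\la(\tau)\leqslant2\om_\la(0)$, and hence $Q(\tau)\leqslant4Q(0)$. By continuity this holds for $\tau\leqslant1/(16C_1Q(0))$.

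For $0<s<1$ we have $\sum_\la\la^{2s}\om_\la(0)^2\sim\|q(t_0)\|_{H^s}^2$. Also $\om_\la(0)\leqslant1$, and therefore $Q(0)\lesssim\log(2+\|q(t_0)\|_{H^s})$. We conclude that $\|q\|_{H^s}$ grows by at most a fixed factor over a time $\gtrsim1/\log(2+\|q(t_0)\|_{H^s})$. When we iterate, the $j$-th step has length
$$\gtrsim\{j+\log(2+\|q(0)\|_{H^s})\}^{-1}.$$
The sum of these lengths diverges. So $I$ is covered in a number of steps bounded in terms of $s$ and $\|q(0)\|_{H^s}$.

(iii) Fix a solution of $\cL w=0$ with spectrum in $[-\delta/2,\delta/2]$ and with $|w|\geqslant1$ on $[0,1]\times[-1,1]$. Repeat the proof of Proposition~\ref{boot} with $w$ in place of $q_l$; there are now no source terms for $w$. From \eqref{M1} we obtain (W2) for $w$ and a wave. Then \eqref{M2} gives $\sup_y\|q_k\otimes w^y\|_2\lesssim\la_k^{-4/3}$. Hence $\|\varphi q_k\|_{L^2_tH^j}\lesssim\la_k^{j-4/3}$ for $j=0,2$. Interpolate and sum over $k$.
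\end{proof}

\section{Existence, Uniqueness and Continuity}\label{proofs}
We now prove Theorem~\ref{main} and Theorem~\ref{below}(i).

\begin{proof}[{\bf Proof of Existence and Continuity}]
First let $u_0$ be smooth. By Theorem~A there is a maximal smooth solution, and it continues as long as $\|u_x\|_{H^4}$ stays bounded. Rescale by \eqref{scale} with
$$r=\min\bigl\{|a|^{1/2},\ \ep^2/(4\|u_{0x}\|_{L^2}^2)\bigr\},$$
so that Proposition~\ref{apriori} applies. It bounds $\|q\|_{H^{1/2}}$ for as long as the solution exists in $[0,1]$. Finitely many applications of Proposition~\ref{local}(i) then bound $\|q\|_{H^s}$ in terms of $\|q(0)\|_{H^s}$, for every $s\geqslant1/2$. Hence the rescaled solution exists on $[0,1]$, and likewise on $[-1,0]$. The original solution exists for $|t|\leqslant r^4/|a|$, and this is at least $2T$ if $\delta_0$ in \eqref{life} is small. For every $s\geqslant0$, the norm $\|u_x(t)\|_{H^s}$ is bounded on this interval in terms of $\|u_{0x}\|_{H^s}$. If $c=0$, the energy is conserved by \eqref{mass}. The argument can then be repeated with the same $r$, and the solution is global.

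Let $s\geqslant1/2$. For two smooth solutions we choose initial frames by Lemma~\ref{norms} and apply Proposition~\ref{local}. After finitely many steps we obtain the estimate in Theorem~\ref{main}(ii). Now approximate $u_0\in H^{s+1}(\R;N)$ by smooth data. The corresponding solutions $u^j$ converge in $C([-T,T];H^{s+1})$, and the limit does not depend on the approximation. The Lipschitz estimate and, for $c=0$, the conservation of energy pass to the limit.

It remains to show that the limit is a solution. The following argument needs only $s\geqslant0$, and so it also proves Theorem~\ref{below}(i). Since $u_x=Eq$ and $e_x=\Xi(e)q$, Proposition~\ref{apriori}(iii) and \eqref{prod} show that the $u^j$ are bounded in
$$L^\infty_tH^1_{\rm loc}\cap L^2_tH^{9/4}_{\rm loc}\subset L^{5/2}_tH^2_{\rm loc}.$$
By the form of the equation in $\R^d$, the $u^j_t$ are bounded in $L^{5/4}_tH^{-3}_{\rm loc}$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly. By interpolation it converges in $L^2_tH^2_{\rm loc}$, and $u^j_x$ converges in $L^4_{\rm loc}$. So each term $\phi(u^j)M$ of the equation converges in $L^1_{\rm loc}$, and the limit is a solution. The bound for $u_x$ in $L^\infty_tH^s$ follows by weak lower semicontinuity. For $c=0$ we take a diagonal subsequence over increasing time intervals.
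\end{proof}

\begin{proof}[{\bf Proof of Uniqueness}]
Uniqueness among limits of smooth solutions follows from the Lipschitz estimate. Let $u\in C(I;H^3(\R;N))$ be any solution of the normalized equation. We show that it comes from a framed solution with $q\in X^{1/2}$.

By the equation, $u_t\in C(I;H^{-1})$. Mollify $u$ in $x$ and project to $N$. This gives maps $u^j$ with $u^j\to u$ in $C(I;H^3)$ and $u^j_t\to u_t$ in $C(I;H^{-1})$. They solve the equation up to an error $r^j$, which tends to $0$ in $C(I;H^{-1})$. The computation of Section~\ref{frames} applies to $u^j$ with two changes: $E^{-1}r^j$ is added to $p$, and $\int_{-\infty}^x\mathcal R(q,E^{-1}r^j)$ is added to $A$. These terms tend to $0$ in $H^{-1}$ and in $L^2+L^\infty$ respectively.

The frames $e^j$ are bounded in $L^\infty_tY^2$, and $e^j_t$ is bounded in $L^\infty_tH^{-1}_{\rm loc}$. So a subsequence converges locally uniformly. Along it $q^j(t)$ converges boundedly in $H^2$ for each $t$, and we can pass to the limit in \eqref{A}--\eqref{e}. The limit is a framed solution with $q\in L^\infty_tH^2$ and $\cL q\in L^\infty_tL^2$. Hence $q$ is the restriction of an element of $X^{2,0}\cap X^{0,1}\subset X^{1/2,3/4}$.

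For two such solutions with the same data, a constant unitary matrix makes the initial frames equal. By Proposition~\ref{local}(ii) the solutions agree for a short time, and by continuation they agree on the whole interval.
\end{proof}

\section{Failure of Uniform Continuity}\label{sharp}
As in the scalar case \cite{MS}, the obstruction comes from solitons.

\begin{proof}[Proof of Theorem~\ref{below}{\rm(ii)}]
For $\xi,\eta>0$ put $\Lambda=\xi^2+\eta^2$ and $y=x-2\xi t$. The unit tangent of Hasimoto's soliton \cite{Ha} is the map $U=(w,U_3)\in\mathbb{S}^2\subset\C\times\R$ given by
$$w=\frac{2\eta}{\Lambda}\sech(\eta y)\{\xi+i\eta\tanh(\eta y)\}e^{i(\xi y+\Lambda t)},\qquad U_3=1-\frac{2\eta^2}{\Lambda}\sech^2(\eta y).$$
It solves $U_t=J\nabla_xU_x$. The soliton has curvature $2\eta\sech(\eta y)$ and torsion $\xi$. So at each time, in a suitable parallel frame, $q=\varrho e^{i\xi x}$ with $\varrho=2\eta\sech(\eta y)$. Since $\varrho_{xx}=\eta^2\varrho-\varrho^3/2$, we find
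$$q_{xxx}+\tfrac32|q|^2q_x=(\eta^2-3\xi^2)q_x+2i\xi\Lambda q.$$
For $b=3a/2$ and $c=0$, the right side of \eqref{pde} at $U$ is therefore $\gamma J\nabla_xU_x-2a\xi\Lambda U_x$, where $\gamma=1+a(\eta^2-3\xi^2)$. Hence
$$u^{\xi,\eta}(t,x)=U(\gamma t,x-2a\xi\Lambda t)$$
is a smooth solution of \eqref{pde}. Its center moves with velocity $2\xi+4a\xi(\eta^2-\xi^2)$.

Fix $h\in(0,1]$, put $\eta=h\xi^{-2s}$ and $\xi'=\xi+h/\xi$, and let $\xi\to\infty$. Then $U_3-1\to0$ in $H^{s+1}$. Up to a translation and a constant phase,
$$w=2\eta\xi^{-1}e^{i\xi x}\{\sech(\eta x)+o(1)\},$$
where $o(1)$ is a function of $\eta x$ which tends to $0$ in the Schwartz class. It follows that $\|\langle D\rangle^{s+1}w-\xi^{s+1}w\|_{L^2}\to0$ and $\|w\|_{H^{s+1}}\to\sqrt{8h}$. The same holds with $\xi'$ in place of $\xi$. For small $h$, both solutions therefore start in the prescribed ball about $(0,0,1)$.

Since $(\xi'-\xi)/\eta=\xi^{2s-1}\to0$, the distance between $u^{\xi,\eta}(0)$ and $u^{\xi',\eta}(0)$ tends to $0$. At time $t$ the distance between the centers, divided by the width $\eta^{-1}$, is asymptotic to $12|at|h^2\xi^{1-2s}$, which tends to infinity. So the two waves become orthogonal, and
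$$\|u^{\xi,\eta}(t)-u^{\xi',\eta}(t)\|_{H^{s+1}}\to4\sqrt h.$$
This completes the proof.
\end{proof}

\end{document}
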